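\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thml}{Theorem}
\renewcommand*{\thethml}{\Alph{thml}}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CCC}{\mathsf{C}}
\newcommand{\DDD}{\mathsf{D}}
\newcommand{\QQQ}{\mathsf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}

\begin{document}

\title{Blocks with five irreducible characters: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

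\begin{abstract}
Mart\'inez, Rizo and Sanus showed that a block with exactly five irreducible characters which satisfies the Alperin--McKay conjecture has defect group $\CCC_5$, $\CCC_7$, $\DDD_8$ or $\QQQ_8$. We give a short proof that uses no classification of simple groups or of permutation groups, and no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a $p$-block of a finite group $G$, with defect group $D$. Write $k(B)$ for the number of its irreducible ordinary characters, and $k_0(B)$ for the number of those of height zero. Brauer's Problem 21 asks whether $|D|$ is bounded in terms of $k(B)$. B.~K\"ulshammer and G.~R.~Robinson \cite{KR} deduced a positive answer from the Alperin--McKay conjecture, which predicts that $k_0(B)=k_0(b)$ for the Brauer correspondent $b$ of $B$ in $\mathbf N_G(D)$. A recent preprint of X.~Fan \cite{Fan} gives an unconditional answer, together with the H\'ethelyi--K\"ulshammer bound $k(B)\geq 2\sqrt{p-1}$ for $D\neq1$. When $k(B)=5$, these two statements yield $p\leq 7$ and a very large bound on $|D|$. We do not use them.

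Exact lists of defect groups are available only for the smallest values of $k(B)$. The values $1$ and $2$ were settled in \cite{BN} and \cite{Bra}. Under the Alperin--McKay conjecture, the values $3$ and $4$ were settled in \cite{KNST} and \cite{MRS4}. The next case is the following theorem of J.~M.~Mart\'inez, N.~Rizo and L.~Sanus \cite{MRS5}, of which we give a new proof.

\begin{thml}\label{thm:A}
Let $B$ be a $p$-block of a finite group such that $k(B)=5$, and assume the Alperin--McKay conjecture for $B$. Then the defect groups of $B$ are isomorphic to $\CCC_5$, $\CCC_7$, $\DDD_8$ or $\QQQ_8$.
\end{thml}

As in \cite{MRS5}, the problem reduces to counting the projective characters of a coprime affine group. There the count is made case by case, using the classifications of permutation groups of low rank by Passman, Foulser and Liebeck, a solvability theorem of Higgs, and a GAP inspection of more than a hundred groups. That proof depends on the classification of finite simple groups, and on the main results of \cite{CK}, \cite{KNST} and \cite{MRS4}. None of this is needed here. We write the number of characters as a sum of nonnegative integers, one for each radical layer, and bound the first few from below by character sums. Positivity of the Fej\'er kernel then leaves only linear groups with at most two orbits on nonzero vectors. Zsigmondy's theorem and a count of reflections exclude these.

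Several ideas come from earlier work. The reduction follows \cite{MRS5}, where cyclic Sylow subgroups also serve to produce projective characters. Bounding $k(B)$ through radical layers goes back to J.~Brandt \cite{Bra} and T.~Okuyama (see \cite{KS}, and also \cite{CK}), and our bound for the first layer is Brandt's inequality. The $\SL_2(\ZZ)$-invariant sums over commuting pairs are those of C.~Vafa's discrete torsion \cite{Vafa}. Primitive prime divisors are a standard tool for transitive linear groups, as in C.~Hering's work \cite{Her}. The step that replaces the classifications is the combination of Lemmas \ref{lem:adams} and \ref{lem:fejer}.

The reduction is carried out in Section \ref{sec:red}. Section \ref{sec:count} contains the inequalities for projective characters, and Section \ref{sec:proof} applies them.

\section{The reduction}\label{sec:red}

For $Z\trianglelefteq H$ and $\lambda\in\Irr(Z)$, we write $\Irr(H|\lambda)$ for the set of irreducible characters of $H$ lying over $\lambda$.

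\subsection{Preliminary results}

The next two classical theorems are all the block theory that we use.

\begin{thm}\label{thm:known}
Let $B$ be a $p$-block with defect group $D\neq 1$.
\begin{enumerate}
\item If $D$ is cyclic, then $k(B)=e+(|D|-1)/e$ for some divisor $e$ of $p-1$.
\item If $p=3$, then $3$ divides $k_0(B)$. If $p=2$ and $|D|\geq4$, then $4$ divides $k_0(B)$.
\item If $D/D'\cong \CCC_2\times\CCC_2$, then $k(B)\geq |D|/4+3$, with equality when $|D|=4$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i) see \cite{Dade}, and for (ii) see \cite[Corollaries 1.3 and 1.6]{Lan}. In (iii), Taussky's theorem \cite[Satz III.11.9]{Hup} says that $D$ is a Klein four, dihedral, semidihedral or generalized quaternion group. For these groups $k(B)$ was computed by Brauer and Olsson; see \cite[Theorem 8.1]{Sam}.
\end{proof}

\begin{thm}[Reynolds, K\"ulshammer]\label{thm:normal}
Let $b$ be a $p$-block with normal defect group $D$. There exist a $p'$-group $K$ acting on $D$, with $Z=\cent KD$ central in $K$, and $\lambda\in\Irr(Z)$, such that $k_0(b)$ is the number of characters of $p'$-degree in $\Irr(D\rtimes K|\lambda)$.
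\end{thm}

\begin{proof}
By \cite{Kul} (see also \cite{Rey} and \cite[Theorem 6.14.1]{Lin}), the block $b$ is Morita equivalent, over a suitable complete discrete valuation ring, to the block with characters $\Irr(D\rtimes K|\lambda)$, where $K$ is a central $p'$-extension of the inertial quotient of $b$. Such an equivalence preserves heights.
\end{proof}

\subsection{The reduction theorem}

Theorem \ref{thm:A} is a consequence of the following statement, which is proved in Section \ref{sec:proof}.

\begin{thm}\label{thm:reduced}
Let a $p'$-group $K$ act on an elementary abelian group $U$ of order $p^d$, where $d\geq2$. Suppose that $Z=\cent KU$ is central in $K$. Let $\lambda\in\Irr(Z)$ and $k=|\Irr(U\rtimes K|\lambda)|$.
\begin{enumerate}
\item If $p=2$, then $k\geq4$, and $k=4$ only if $d=2$.
\item If $p=3$, then $k\geq4$.
\item If $p\geq5$, then $k\geq6$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:A}]
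Let $D$ be a defect group of $B$. Since $k(B)>1$, we have $D\neq1$. If $D$ is cyclic, then $|D|-1=e(5-e)$ by Theorem \ref{thm:known}(i), so $|D|$ is $5$ or $7$.

Now let $D$ be noncyclic, so that $U=D/\Phi(D)$ has order $p^d$ with $d\geq 2$. Apply Theorem \ref{thm:normal} to the Brauer correspondent $b$ of $B$. By coprime action $\cent KU=Z$. By Clifford theory, an irreducible character of $D\rtimes K$ has $p'$-degree if and only if it lies over a linear character of $D$. Hence
\[
k=|\Irr(U\rtimes K|\lambda)|\leq k_0(b)=k_0(B)\leq5 .
\]
Every linear character of $D$ lies under some member of $\Irr(D\rtimes K|\lambda)$, so the first inequality is strict unless $D'=\Phi(D)$.

Theorem \ref{thm:reduced} excludes $p\geq5$. For $p=3$ it gives $k_0(B)\in\{4,5\}$, contrary to Theorem \ref{thm:known}(ii). Thus $p=2$, and the same two results give $k=k_0(B)=4$ and $d=2$. Therefore $D/D'=U\cong\CCC_2\times\CCC_2$. Theorem \ref{thm:known}(iii) now forces $|D|=8$, and so $D$ is $\DDD_8$ or $\QQQ_8$.
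\end{proof}

\section{Some inequalities for projective characters}\label{sec:count}

From now on we keep the hypotheses of Theorem \ref{thm:reduced}. Put $E=K/Z$ and regard $V=\Irr(U)$ as a faithful $\FF_pE$-module of dimension $d$. Let $E_v$ be the stabilizer of $v\in V$, and let $V^g$ be the fixed space of $g\in E$. Eigenvalues are lifted to complex roots of unity as usual. Since $E$ is a $p'$-group, the Brauer characters of its subgroups are ordinary characters. We write $\chi$ for the character of $E$ on $V$, and $\chi_g$ for that of $\cent Eg$ on $V^g$.

For commuting $g,h\in E$ with preimages $\tilde g,\tilde h\in K$, put $\eps(g,h)=\lambda([\tilde g,\tilde h])$. Then $\eps_g=\eps(g,\cdot)$ is a linear character of $\cent Eg$, and we have $\eps(h,g)=\eps(g,h)^{-1}$ and $\eps(g,g)=1$. An element $g$ of a subgroup $H=\tilde H/Z$ of $E$ is \emph{good in $H$} if $\eps_g$ is trivial on $\cent Hg$. By a theorem of Schur and Gallagher \cite{Gal}, $|\Irr(\tilde H|\lambda)|$ is the number $l(H)$ of conjugacy classes of good elements of $H$. Each $v\in V$ extends to its stabilizer in $U\rtimes K$, so Clifford theory gives
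\begin{equation}\label{eq:clifford}
k=\sum_{v\in V/E} l(E_v),
\end{equation}
where $v$ runs over representatives of the orbits, including $v=0$.

``Good'' alone means good in $E$, and $l=l(E)$. Note that $1\leq l<k$. Let $\cC$ be a set of representatives of the classes of $E$, and let $R\subseteq\cC$ consist of the $l$ good ones. If $g$ is good, so is every generator of $\langle g\rangle$. In particular, the numbers
\[
t_n=\sum_{g\in R}\chi(g^n)
\]
are real. If $M$ is an $\FF_p\cent Eg$-module with character $\theta$, we put
\[
m_g(M)=\frac1{|\cent Eg|}\sum_{h\in\cent Eg}\eps(g,h)\theta(h).
\]
This is the multiplicity of $\overline{\eps_g}$ in $\theta$, so it is a nonnegative integer. Sums over $(g,h)$ will run over all commuting pairs in $E$.

Let $W$ be an $\FF_p$-space of dimension $r$, let $J$ be the radical of the group algebra $\FF_p[W]$, and put $A_n(W)=J^n/J^{n+1}$. The graded algebra $\bigoplus_n A_n(W)$ is $\Sym(W)/(w^p:w\in W)$. Hence $A_n(W)\cong\Sym^n W$ for $n<p$. The last nonzero layer, in degree $r(p-1)$, is the trivial $\GL(W)$-module, and multiplication makes $A_n(W)$ dual to $A_{r(p-1)-n}(W)$. Define
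\[
s_n=\sum_{g\in\cC}m_g(A_n(V^g)),\qquad N=d(p-1).
\]

\begin{lem}\label{lem:layers}
We have $k=s_0+s_1+\dots+s_N$, with $s_0=l$ and $s_N=1$. In particular, $s_1+\dots+s_{N-1}=k-l-1$.
\end{lem}

\begin{proof}
For $H\leq E$, the sum of $\eps(g,h)$ over the commuting pairs in $H$ is $|H|\,l(H)$. So \eqref{eq:clifford} gives
\[
k=\frac1{|E|}\sum_{v\in V}|E_v|\,l(E_v)
=\frac1{|E|}\sum_{(g,h)}\eps(g,h)\,|V^g\cap V^h|
=\sum_{g\in\cC}m_g(\FF_p[V^g]),
\]
because $h\mapsto|V^g\cap V^h|$ is the character of the permutation module $\FF_p[V^g]$. Splitting this module into its layers gives $k=\sum_n s_n$. The term of $g$ in $s_0$ is $1$ if $g$ is good and $0$ otherwise. Only $g=1$ contributes to $s_N$, and it contributes $1$.
\end{proof}

We compare $s_n$ with $a_n=\frac1n\sum_{j=1}^n t_{\gcd(j,n)}$, which involves only the good classes. Explicitly,
\begin{equation}\label{eq:a}
a_1=t_1,\qquad 2a_2=t_1+t_2,\qquad 3a_3=2t_1+t_3,\qquad 4a_4=2t_1+t_2+t_4 .
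\end{equation}

\begin{lem}\label{lem:adams}
The following hold.
\begin{enumerate}
\item $a_1=s_1$.
\item If $p\geq3$, then $a_2\leq s_2$.
\item If $p\geq5$, then $a_3\leq s_3+\sum_{g\in\cC}m_g(\Lambda^3V^g)$.
\item If $d=2$ and $2\leq n<p$, then $a_n\leq s_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j,n\geq1$ and $c=\gcd(j,n)$. Choose integers $x,y$ with $xn-yj=c$. The substitution $(g,h)\mapsto(g^xh^y,\,g^{j/c}h^{n/c})$ has determinant $1$, so it permutes the commuting pairs and preserves $\eps$. Therefore
\[
\frac1{|E|}\sum_{(g,h)}\eps(g,h)\chi(g^jh^n)=\frac1{|E|}\sum_{(g,h)}\eps(g,h)\chi(h^c)=t_c,
\]
where the last equality follows by summing over $g$ first. The average of $\chi(g^jh^n)$ over $1\leq j\leq n|E|$ is $\chi_g(h^n)$. Averaging the display over these $j$, we obtain
\begin{equation}\label{eq:adams}
a_n=\sum_{g\in\cC}\frac1{|\cent Eg|}\sum_{h\in\cent Eg}\eps(g,h)\chi_g(h^n).
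\end{equation}
For $n=1$ this is (i). Now put $W=V^g$. By the usual identities for power sums of eigenvalues, $h\mapsto\chi_g(h^n)$ is the character of the virtual module
\[
\begin{array}{ll}
\Sym^2W-\Lambda^2W&\text{if }n=2,\\[2pt]
\Sym^3W+\Lambda^3W-M&\text{if }n=3,\\[2pt]
\Sym^nW-\Sym^{n-2}W\otimes\Lambda^2W&\text{if }n\geq2\text{ and }\dim W\leq2,
\end{array}
\]
where $M$ is the kernel of the surjection $W\otimes\Lambda^2W\to\Lambda^3W$. Since $m_g$ is nonnegative on modules, discarding the subtracted terms in \eqref{eq:adams} gives (ii), (iii) and (iv).
\end{proof}

If $g\in E$ has eigenvalues $\zeta_1,\dots,\zeta_d$ on $V$, put
\[
F_n(g)=\sum_{i=1}^d\bigl|1+\zeta_i+\dots+\zeta_i^{\,n-1}\bigr|^2
=nd+2\sum_{j=1}^{n-1}(n-j)\operatorname{Re}\chi(g^j).
\]
Up to the factor $n$, this is the Fej\'er kernel summed over the eigenvalues. Clearly $F_n(g)\geq0$ and $F_n(1)=n^2d$.

\begin{lem}\label{lem:fejer}
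If $p\geq3$, then
\begin{equation}\label{eq:F3}
0\leq\sum_{1\neq g\in R}F_3(g)\leq 3(l-3)d+4(s_1+s_2)\leq 3(l-3)d+4(k-l-1).
\end{equation}
If $p\geq5$ and $d=2$, then
\begin{equation}\label{eq:F5}
0\leq\sum_{1\neq g\in R}F_5(g)\leq 10(l-5)+12(k-l-1).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:a},
\begin{align*}
\sum_{1\neq g\in R}F_3(g)&=3(l-3)d+4t_1+2t_2=3(l-3)d+2a_1+4a_2,\\
\sum_{1\neq g\in R}F_5(g)&=5(l-5)d+8t_1+6t_2+4t_3+2t_4\\
&=5(l-5)d-8a_1+8a_2+12a_3+8a_4 .
\end{align*}
Now apply Lemmas \ref{lem:adams} and \ref{lem:layers}. Here $a_1=s_1\geq0$, and we have $N\geq4$ in the first case and $N\geq8$ in the second.
\end{proof}

For a prime $q$, let $R_q$ be the set of elements of order $q$ in $R$, and put $c_q=|R_q|$.

\begin{lem}\label{lem:average}
If $q$ is an odd prime, then
\[
\sum_{g\in R_q}\chi(g)\geq-\frac{d\,c_q}{q-1}
\qquad\text{and}\qquad
\sum_{g\in R_q}F_3(g)\geq 3d\,c_q\,\frac{q-3}{q-1}.
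\]
\end{lem}

\begin{proof}
For $1\leq j<q$, the map $g\mapsto g^j$ permutes the good classes of elements of order $q$. So $S=\sum_{g\in R_q}\chi(g^j)$ does not depend on $j$. For $g\in R_q$ we have $\sum_{j=1}^{q-1}\chi(g^j)=q\dim V^g-d\geq-d$, whence $(q-1)S\geq-dc_q$. Finally, $\sum_{g\in R_q}F_3(g)=3dc_q+6S$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Preliminaries on linear groups}

A prime $q$ is a \emph{primitive divisor} of $p^e-1$ if $p$ has order $e$ modulo $q$. Zsigmondy's theorem \cite{Zsi} provides one whenever $e\geq3$ and $(p,e)\neq(2,6)$. Since $q\equiv1\pmod e$, we have $q\geq5$ when $e\geq3$.

\begin{lem}\label{lem:cyclic}
Suppose that $H\leq E$ has a cyclic Sylow $q$-subgroup $Q$. Then every $x\in Q$ is good in $H$, and is conjugate to at most $d$ elements of $Q$.
\end{lem}

\begin{proof}
The linear character $\eps_x$ of $\cent Hx$ has $q$-power order. It is trivial on the Sylow $q$-subgroup $Q$ of $\cent Hx$, because $Q$ is cyclic. Hence it is trivial.

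Choose an eigenvalue $\zeta$ of $x$ with the same order as $x$. A conjugate of $x$ in $Q$ is a power $x^i$. It is determined by $\zeta^i$, which must be an eigenvalue of $x$.
\end{proof}

\begin{lem}\label{lem:primitive}
Let $e\geq3$, and let $q$ be a primitive divisor of $p^e-1$ which divides $|E|$. Assume either that $d=e$, or that $d=2e$ and $l(E_v)=1$ for all $v\neq0$. Then the Sylow $q$-subgroups of $E$ are cyclic, and $c_q\geq(q-1)/d>0$.
\end{lem}

\begin{proof}
Comparing orders, we see that a Sylow $q$-subgroup of $\GL_n(p)$ embeds in $\FF_{p^e}^\times$ if $n<2e$, and in $\FF_{p^e}^\times\times\FF_{p^e}^\times$ if $n=2e$. So a Sylow $q$-subgroup $Q$ of $E$ is cyclic if $d=e$, and abelian if $d=2e$.

In the second case let $v\neq0$. By Maschke's theorem $E_v$ embeds in $\GL_{d-1}(p)$, so its Sylow $q$-subgroups are cyclic. As $l(E_v)=1$, they are trivial by Lemma \ref{lem:cyclic}. Thus the abelian group $Q$ acts freely on $V\setminus\{0\}$, and it is again cyclic. In both cases the bound on $c_q$ follows from Lemma \ref{lem:cyclic}.
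\end{proof}

The next lemma is a standard computation with partial difference sets (see \cite{Ma}).

\begin{lem}\label{lem:two}
Suppose that $E$ has exactly two orbits on $V\setminus\{0\}$, of lengths $n_1\neq n_2$. Then $d$ is even, and $p^{d/2}-1$ or $p^{d/2}+1$ divides $|E|$.
\end{lem}

\begin{proof}
Let $X\subseteq\Irr(U)$ be the orbit of length $n_1$, and let $\rho$ be the sum of the characters in $X$. The scalars $\FF_p^\times$ permute the orbits, so they stabilize $X$. Hence $\rho$ is Galois invariant and takes integer values.

By Maschke's theorem, each subgroup of $E$ has equally many fixed points on $U$ and on its dual $V$. So $U$ and $V$ are isomorphic $E$-sets. Let $r_i$ be the value of $\rho$ on the orbit of length $n_i$ in $U\setminus\{1\}$. From $[\rho,1]=0$ and $[\rho,\rho]=n_1$ we get
\[
n_1r_1+n_2r_2=-n_1,\qquad n_1r_1^2+n_2r_2^2=p^dn_1-n_1^2 .
\]
Since $n_1+n_2=p^d-1$, it follows that
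\[
n_1n_2(r_1-r_2)^2=(n_1+n_2)(n_1r_1^2+n_2r_2^2)-(n_1r_1+n_2r_2)^2=p^dn_1n_2 .
\]
Thus the integer $m=r_1-r_2$ satisfies $m^2=p^d$. The first equation now reads $n_1(m+1)=-r_2(m^2-1)$. So $m-1$ divides $n_1$, which divides $|E|$.
\end{proof}

\subsection{The primes $2$ and $3$}

\begin{pro}\label{pro:small}
Parts {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:reduced} hold.
\end{pro}

\begin{proof}
If $p=3$ and $k\leq3$, then $l\leq2$, and the right side of \eqref{eq:F3} is at most $-3d+4<0$. This proves (ii).

Let $p=2$ and $k\leq4$. Since $|E|$ is odd, no nontrivial element is conjugate to its inverse, so $l$ is $1$ or $3$. By Lemmas \ref{lem:layers} and \ref{lem:adams}, we have $0\leq t_1=s_1\leq k-l-1$. If $l=1$, then $t_1=d\geq2$, so $k=4$ and $d=2$.

If $l=3$, then $k=4$ and $t_1=0$. By \eqref{eq:clifford}, $E$ is transitive on $V\setminus\{0\}$ and $l(E_v)=1$ for $v\neq0$. Suppose that $d\geq3$. Let $q$ be a primitive divisor of $2^d-1$, or $q=2^3-1$ if $d=6$. By Lemma \ref{lem:primitive} there is a good element $g$ of order $q\geq5$. The good classes are those of $1$, $g$ and $g^{-1}$, so Lemma \ref{lem:average} gives $t_1\geq d-2d/(q-1)>0$. This contradiction shows that $d=2$.
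\end{proof}

\subsection{The case $l=4$}

\begin{pro}\label{pro:four}
If $p\geq5$, $d\geq3$ and $l=4$, then $k\geq6$.
\end{pro}

\begin{proof}
Otherwise $k=5$. By \eqref{eq:clifford}, $E$ is transitive on $V\setminus\{0\}$, so $p^d-1$ divides $|E|$, and $l(E_v)=1$ for $v\neq0$. Lemma \ref{lem:average} and \eqref{eq:F3} give
\begin{equation}\label{eq:cq}
\sum_{q\geq5}c_q\,\frac{q-3}{q-1}\leq1 .
\end{equation}
The fraction is $1/2$ for $q=5$ and at least $2/3$ for $q\geq7$. We apply Lemma \ref{lem:primitive}.

If $d$ is odd, a primitive divisor $q$ of $p^d-1$ satisfies $q\geq2d+1\geq7$. Then $c_q\geq2$, contrary to \eqref{eq:cq}. If $d\geq6$ is even, primitive divisors of $p^d-1$ and of $p^{d/2}-1$ are two distinct primes $q\geq5$ with $c_q\geq1$, again contrary to \eqref{eq:cq}.

Let $d=4$. The number $(p^2+1)/2\geq13$ is odd, and each of its prime factors $q$ is a primitive divisor of $p^4-1$. If $q\neq5$, then $q\geq13$ and $c_q\geq3$, which \eqref{eq:cq} forbids. So $(p^2+1)/2$ is a power of $5$, and $E$ has a cyclic Sylow $5$-subgroup of order at least $25$. Lemma \ref{lem:cyclic} gives $l\geq1+24/4$, a contradiction.
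\end{proof}

\subsection{The case $l=3$}

\begin{pro}\label{pro:three}
If $p\geq5$, $d\geq3$ and $l=3$, then $k\geq6$.
\end{pro}

\begin{proof}
Suppose that $k\leq5$.

\smallskip
\textit{Step 1. There are exactly two orbits on $V\setminus\{0\}$, and $k=5$ and $d=4$.}

The sum in \eqref{eq:F3} is at most $4<3d/2$. So $c_q=0$ for every prime $q\geq5$, by Lemma \ref{lem:average}. Let $q$ be a primitive divisor of $p^d-1$. By Lemma \ref{lem:primitive}, $q$ does not divide $|E|$, so no orbit has length $p^d-1$ or $(p^d-1)/2$. It follows from \eqref{eq:clifford} that there are exactly two orbits on $V\setminus\{0\}$, of different lengths, that $k=5$, and that $l(E_v)=1$ for $v\neq0$.

By Lemma \ref{lem:two}, $d$ is even. Since $q$ divides $p^{d/2}+1$, the same lemma shows that $p^{d/2}-1$ divides $|E|$. If $d\geq6$, a primitive divisor $r\geq5$ of $p^{d/2}-1$ would have $c_r>0$ by Lemma \ref{lem:primitive}. Hence $d=4$.

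\smallskip
\textit{Step 2. No good element $g\neq1$ has the eigenvalue $1$, and $\sum_{g\in\cC}m_g(\Lambda^3V^g)\geq4$.}

By Lemma \ref{lem:layers}, the nonnegative integers $m_g(A_n(V^g))$ add up to $5$. Those with $g=1$ add up to $m_1(\FF_p[V])=3$, the number of orbits on $V$. Those with $g\neq1$ and $n=0$ add up to $l-1=2$. So all the others vanish, and $s_n=m_1(A_n(V))$ for $n\geq1$. By duality, $s_n=s_{N-n}$ for $0<n<N$. These $s_n$ add up to $1$, so the nonzero one has $n=N/2\geq8$. In particular $s_1=s_2=s_3=0$.

Now \eqref{eq:F3} shows that $F_3(g)=0$ for $1\neq g\in R$. Thus every eigenvalue of such a $g$ has order $3$, and $t_3=ld=12$. Also $t_1=s_1=0$, so $a_3=4$. The inequality follows from Lemma \ref{lem:adams}(iii).

\smallskip
\textit{Step 3. We have $\sum_{g\in\cC}m_g(\Lambda^3V^g)\leq2$.}

The module $V$ is irreducible, since a proper direct decomposition would give at least three orbits on $V\setminus\{0\}$. So $\Lambda^3V\cong V^*\otimes\Lambda^4V$ is irreducible of dimension $4$, and the term of $g=1$ vanishes. Let $Y$ be the set of $g\in E\setminus\{1\}$ with $m_g(\Lambda^3V^g)\neq0$. Each $g\in Y$ is a reflection, that is, $\dim V^g=3$. Moreover $\overline{\eps_g}$ is the character of the one-dimensional module $\Lambda^3V^g$. Our sum is therefore the number of conjugacy classes in $Y$. Since $E$ has at most two orbits on the lines of $V$, it suffices to show that the equivariant map $g\mapsto[V,g]$ is injective on $Y$.

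Let $g,g'\in Y$ with $[V,g]=[V,g']=L$. The group $\langle g,g'\rangle$ acts trivially on $V/L$, so by Maschke's theorem it fixes a complement $W$ of $L$ pointwise. Thus $V^g=V^{g'}=W$. All nontrivial elements of $\langle g,g'\rangle$ have the same centralizer in $E$, namely the stabilizer of both $L$ and $W$. On this group $\eps_g=\eps_{g'}$, since both are complex conjugate to the character of $\Lambda^3W$. Hence $g^{-1}g'$ is good. It fixes $W$ pointwise, so $g=g'$ by Step 2.

\smallskip
Steps 2 and 3 contradict each other.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{thm:reduced}]
By Proposition \ref{pro:small}, only (iii) remains. Let $p\geq5$ and suppose that $k\leq5$, so that $l\leq4$. If $d=2$, then \eqref{eq:F5} gives
\[
0\leq10(l-5)+12(4-l)=-2-2l,
\]
which is absurd. So $d\geq3$. The right side of \eqref{eq:F3} is at most $12-6d$ if $l=1$, and at most $8-3d$ if $l=2$. Both numbers are negative. Hence $l$ is $3$ or $4$, contrary to Propositions \ref{pro:three} and \ref{pro:four}.
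\end{proof}

\begin{thebibliography}{KNST14}

\bibitem[Bra82]{Bra} J. Brandt, A lower bound for the number of irreducible characters in a block, \emph{J. Algebra} \textbf{74} (1982), 509--515.

\bibitem[BN41]{BN} R. Brauer and C. Nesbitt, On the modular characters of groups, \emph{Ann. of Math.} \textbf{42} (1941), 556--590.

\bibitem[CK92]{CK} M. Chlebowitz and B. K\"ulshammer, Symmetric local algebras with 5-dimensional center, \emph{Trans. Amer. Math. Soc.} \textbf{329} (1992), 715--731.

\bibitem[Dad66]{Dade} E. C. Dade, Blocks with cyclic defect groups, \emph{Ann. of Math.} \textbf{84} (1966), 20--48.

\bibitem[Fan26]{Fan} X. Fan, Navarro's Problem 2.5, the H\'ethelyi--K\"ulshammer conjecture, and Brauer's Problem 21, arXiv:2612.02126.

\bibitem[Gal70]{Gal} P. X. Gallagher, The number of conjugacy classes in a finite group, \emph{Math. Z.} \textbf{118} (1970), 175--179.

\bibitem[Her74]{Her} C. Hering, Transitive linear groups and linear groups which contain irreducible subgroups of prime order, \emph{Geom. Dedicata} \textbf{2} (1974), 425--460.

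\bibitem[Hup67]{Hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[KS18]{KS} S. Koshitani and T. Sakurai, On theorems of Brauer--Nesbitt and Brandt for characterizations of small block algebras, arXiv:1803.00025.

\bibitem[K\"ul85]{Kul} B. K\"ulshammer, Crossed products and blocks with normal defect groups, \emph{Comm. Algebra} \textbf{13} (1985), 147--168.

\bibitem[KNST14]{KNST} B. K\"ulshammer, G. Navarro, B. Sambale and P. H. Tiep, Finite groups with two conjugacy classes of $p$-elements and related questions for $p$-blocks, \emph{Bull. London Math. Soc.} \textbf{46} (2014), 305--314.

\bibitem[KR96]{KR} B. K\"ulshammer and G. R. Robinson, Alperin--McKay implies Brauer's Problem 21, \emph{J. Algebra} \textbf{180} (1996), 208--210.

\bibitem[Lan81]{Lan} P. Landrock, On the number of irreducible characters in a 2-block, \emph{J. Algebra} \textbf{68} (1981), 426--442.

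\bibitem[Lin18]{Lin} M. Linckelmann, \emph{The Block Theory of Finite Group Algebras}, Vol. II, Cambridge University Press, 2018.

\bibitem[Ma94]{Ma} S. L. Ma, A survey of partial difference sets, \emph{Des. Codes Cryptogr.} \textbf{4} (1994), 221--261.

\bibitem[MRS21]{MRS4} J. M. Mart\'inez, N. Rizo and L. Sanus, The blocks with four irreducible characters, arXiv:2109.10654.

\bibitem[MRS23]{MRS5} J. M. Mart\'inez, N. Rizo and L. Sanus, The blocks with five irreducible characters, arXiv:2306.04267.

\bibitem[Rey63]{Rey} W. F. Reynolds, Blocks and normal subgroups of finite groups, \emph{Nagoya Math. J.} \textbf{22} (1963), 15--32.

\bibitem[Sam14]{Sam} B. Sambale, \emph{Blocks of Finite Groups and Their Invariants}, Lecture Notes in Math. 2127, Springer, 2014.

\bibitem[Vaf86]{Vafa} C. Vafa, Modular invariance and discrete torsion on orbifolds, \emph{Nuclear Phys. B} \textbf{273} (1986), 592--606.

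\bibitem[Zsi92]{Zsi} K. Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
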